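\documentclass[10pt, a4paper]{amsart}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\supp{\operatorname{supp}}
\def\rk{\operatorname{rk}}
\def\Span{\operatorname{span}}

\title{The quotient of a sparse polynomial by a linear form is sparse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that in characteristic zero the exact quotient of a polynomial with $s$ terms by a linear polynomial with at least three terms has at most $s^5$ terms, whatever the degree and the number of variables. This settles the linear case of the cofactor sparsity problem, where the exponent in the known bounds grew with the degree or with the number of variables. We deduce the result from an inequality between the rank of a polynomial in two sets of variables and the rank of its product with the standard pairing. The same inequality gives polynomial bounds for quotients by general quadrics and by diagonal forms.
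\end{abstract}

\maketitle

\tableofcontents

\section{Sparsity of quotients}\label{sec:main}

Let $K$ be a field of characteristic zero. For a polynomial $f=\sum_w c_w z^w$ in $K[z_1,\ldots,z_N]$ we put
\[
\supp(f)=\{w : c_w\ne 0\}\,,\qquad \|f\|=\#\supp(f)\,.
\]
Suppose that $f=gh$, where $g$ has bounded degree. The \emph{cofactor sparsity problem} asks whether $\|h\|$ is bounded by a polynomial in $\|f\|$, $N$ and $\deg f$.

For a polynomial $g$ of degree $2$, define its \emph{cut rank} as the largest rank of a matrix
\[
\Bigl(\frac{\partial^2 g}{\partial z_i\,\partial z_l}\Bigr)_{i\in I,\; l\in I'}
\]
with $I$ and $I'$ disjoint sets of indices.

\begin{theorem}\label{thm:sparse}
Let $f=gh$ be a non-zero polynomial over $K$, and let $s=\|f\|$.
\begin{itemize}
\item[(i)] If $g$ has degree $1$ and $\|g\|\ge 3$, then
\[
\|h\|\le s^5\,.
\]
\item[(ii)] If $g$ has degree $2$, involves $n$ variables and has cut rank $\rho\ge 7$, then
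\[
\|h\|\le s^{120\,n/\rho}\,.
\]
\end{itemize}
\end{theorem}

The linear polynomials left out of (i) are easy to treat. If $g$ is a monomial, then $\|h\|=s$. Let $g$ be a binomial with exponents $a,b$, and let $D=\deg f$. If a line parallel to $a-b$ meets $\supp(h)$, its translate by $a$ meets $\supp(f)$. Such a line contains at most $D$ points of $\supp(h)$, so $\|h\|\le sD$. The quotient $(z^D-1)/(z-1)$ shows that the degree has to appear here. Thus
\begin{equation}\label{all_linear}
\|h\|\le \max(s^5,\,sD)\qquad\text{whenever } \deg g\le 1\,,
\end{equation}
which solves the problem for all linear divisors. A general quadric in $n\ge14$ variables has cut rank $\lfloor n/2\rfloor$, and (ii) then gives $\|h\|\le s^{258}$. We do not settle the problem for all quadrics or for higher degrees, although Section~\ref{sec:appl} covers several further classes of divisors.

Both parts come from a statement about ranks. Let $W$ be a vector space over $K$, and let $W[x,y]$ be the space of polynomials in $x=(x_1,\ldots,x_n)$ and $y=(y_1,\ldots,y_n)$ with coefficients in $W$. The \emph{rank} of $H=\sum_\beta H_\beta(x)\,y^\beta$ is
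\[
\rk H=\dim\Span\{H_\beta\}=\dim\Span\{H(\,\cdot\,,y): y\in K^n\}\,,
\]
where the spans are taken in $W[x]$. We write $\langle x,y\rangle=x_1y_1+\ldots+x_ny_n$.

\begin{theorem}\label{thm:rank}
Let $n\ge3$ and let $H\in W[x,y]$ be homogeneous in $y$. Then
\[
\rk H\le \bigl(\rk\,\langle x,y\rangle H\bigr)^5\,.
\]
\end{theorem}

Sections~\ref{sec:lemma} and~\ref{sec:proof} prove Theorem~\ref{thm:rank} and Theorem~\ref{thm:sparse}(i). Quadrics are treated in Section~\ref{sec:quadric}, the only place where $W\ne K$ is needed. In Section~\ref{sec:example} we show that the exponent in (i) cannot be lowered below $3$, and that (i) fails in every positive characteristic.

The study of the number of terms in factors of sparse multivariate polynomials goes back to von zur Gathen and Kaltofen~\cite{GK85}, who found factors with superpolynomially many terms. A larger gap in characteristic zero was recently obtained by Bhargava, Hu and Shaaban~\cite{BHS26}. In both constructions the dense factor is the quotient by a product of a growing number of linear polynomials. By~\eqref{all_linear}, a bounded number of them can never produce a superpolynomial gap.

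Quotients by divisors of bounded degree arise in the work of Forbes~\cite{For15} on divisibility testing, and cofactors were studied further by Bisht and Volkovich~\cite{BV25}. Let $d$ be the largest degree of $f$ in a single variable. These papers yield $\|h\|\le (Ns)^{O(d\deg g)}$, and $\|h\|\le s^{O(d\log s)}$ for multilinear $g$; see the account in~\cite{CS26}. The bound of Bhargava, Saraf and Volkovich~\cite{BSV20} for arbitrary factors is $s^{O(d^2\log N)}$. All of these are exponential in $d$, even for linear $g$. Gap theorems for lacunary polynomials~\cite{CGKPS,Gre16} split $f$ into pieces of small degree, but counting the monomials of that degree gives a bound exponential in the number of variables. To our knowledge no polynomial bound was known for a linear divisor.

\section{Main lemma on restrictions to linear subspaces}\label{sec:lemma}

Ranks of multiples of $\langle x,y\rangle$ have been studied in CR geometry, notably in Huang's lemma~\cite{Hua99}. Restriction to general linear subspaces is used there by Grundmeier, Lebl and Vivas~\cite{GLV14} and by Gao and Ng~\cite{GN23}. Lemma~\ref{lem:mult} below is a version of the result of D'Angelo and Lebl~\cite{DL12} that a non-zero multiple of $\langle x,y\rangle^b$ has rank at least that of $\langle x,y\rangle^b$. We prove it in the form we need. The new step is Lemma~\ref{lem:main}.

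Extending the field changes neither ranks nor numbers of terms, so in Sections~\ref{sec:lemma}--\ref{sec:quadric} we assume that $K$ is algebraically closed. The word \emph{general} refers to a dense Zariski open set. A polynomial has finitely many coefficients, so we may take $W$ finite-dimensional when proving Theorem~\ref{thm:rank}. For a vector space $V$ we denote by $W[V]$ the space of polynomial maps $V\to W$. It is a free module over the ring of polynomials on $V$.

\begin{lemma}\label{lem:mult}
Let $\dim V=m+1\ge2$, let $U\subset W[V]$ be a subspace of dimension at most $s$, and let $b$ be a positive integer with $\binom{b+m}{m}>s$. Then for a general linear form $\lambda$ on $V$ no non-zero element of $U$ is divisible by $\lambda^b$.
\end{lemma}

\begin{proof}
Choose coordinates $x_0,\ldots,x_m$ and write $\lambda=x_0+t_1x_1+\ldots+t_mx_m$. An element $u$ is divisible by $\lambda^b$ exactly when $\partial_{x_0}^iu$ vanishes under the substitution $x_0=-t_1x_1-\ldots-t_mx_m$ for all $i<b$. This is a finite system of linear equations on $u\in U$ with coefficients in $K[t]$. If it has only the zero solution over $K(t)$, the same holds for general $t\in K^m$, and we are done.

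Otherwise some non-zero $u\in U\otimes K[t]$ is divisible by $\lambda^b$ in $W[x,t]$. Write $u=\lambda^cw$, where $c\ge b$ and $\lambda$ does not divide $w$. Choose $t^0\in K^m$ such that the specialization $w_0$ of $w$ is not divisible by the specialization $\lambda_0$ of $\lambda$. For $\alpha\in\Z_{\ge0}^m$ with $|\alpha|\le c$, the derivative $u_\alpha=\partial_t^\alpha u|_{t=t^0}$ lies in $U$, and by the Leibniz rule
\[
u_\alpha\equiv \frac{c!}{(c-|\alpha|)!}\;x_1^{\alpha_1}\cdots x_m^{\alpha_m}\,\lambda_0^{\,c-|\alpha|}\,w_0 \mod \lambda_0^{\,c-|\alpha|+1}\,.
\]
Suppose that there is a non-trivial linear relation among the $u_\alpha$, and let $k$ be the largest $|\alpha|$ occurring in it. Divide the relation by $\lambda_0^{c-k}$ and reduce modulo $\lambda_0$. As the characteristic is zero, we find that a non-zero polynomial in $x_1,\ldots,x_m$ annihilates the class of $w_0$ in $W[V]/\lambda_0W[V]\simeq W[x_1,\ldots,x_m]$. This is impossible because that class is non-zero. So the $u_\alpha$ are independent and $\dim U\ge\binom{c+m}{m}>s$, a contradiction.
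\end{proof}

Fix a non-zero $H\in W[x,y]$ and put
\[
P=\langle x,y\rangle H\,,\qquad U=\Span\{P(\,\cdot\,,y): y\in K^n\}\,,\qquad s=\rk P=\dim U\,.
\]
For a linear subspace $Y\subset K^n$ let
\[
T_Y=\Span\{H(\,\cdot\,,y): y\in Y\}\subset W[x]\,,
\]
and let $d_j$ be the largest dimension of $T_Y$ over all $Y$ of dimension $j+1$.

\begin{lemma}\label{lem:main}
Let $n-1=j+m$ with $j,m\ge1$, and let $a\ge0$ be the largest integer with $\binom{a+m}{m}\le s$. Then
\[
d_j\le s\binom{a-1+j}{j}\,.
\]
\end{lemma}

\begin{proof}
The dimension of $T_Y$ is the rank of a matrix depending polynomially on a basis of $Y$. Hence $d_j=\dim T_Y$ for general $Y$.

Consider pairs $\Lambda\subset\Lambda'$ of subspaces of the $x$-space, of dimensions $m$ and $m+1$. Call such a pair \emph{good} if no non-zero element of the restricted space $U|_{\Lambda'}\subset W[\Lambda']$ is divisible by the $(a+1)$st power of the equation of $\Lambda$ in $\Lambda'$. This says that two linear maps on $U$ have the same rank, namely restriction to $\Lambda'$, and restriction followed by reduction modulo that power. So the good pairs form a constructible subset of the irreducible variety of all pairs. By Lemma~\ref{lem:mult} they are dense among the pairs with any given $\Lambda'$. They are therefore dense, and contain a dense open set.

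Consequently we can choose $Y$ with $\dim T_Y=d_j$ such that
\[
\Lambda=\{x:\langle x,y\rangle=0\text{ for all }y\in Y\}
\]
forms a good pair with a general $\Lambda'\supset\Lambda$. Let $E$ be a complement to $\Lambda$, so that $\dim E=j+1$. For a non-zero $v\in E$ put $\Lambda_v=\Lambda+Kv$, and write the points of $\Lambda_v$ as $x'+\tau v$ with $x'\in\Lambda$. For $k\in T_Y$ define $k^v\in W[\Lambda_v]$ by
\[
k^v(x'+\tau v)=\tau\,k(x'+\tau v)\,.
\]
We claim that
\begin{equation}\label{key}
k^v\in U|_{\Lambda_v}\qquad\text{for all }k\in T_Y\,.
\end{equation}
Indeed, for $y\in Y$ we have $\langle x'+\tau v,y\rangle=\tau\langle v,y\rangle$, and so
\[
P(x'+\tau v,y)=\langle v,y\rangle\cdot\tau\,H(x'+\tau v,y)\,.
\]
This proves~\eqref{key} for $k=H(\,\cdot\,,y)$ when $\langle v,y\rangle\ne0$. Since $v\notin\Lambda$, such $y$ are dense in $Y$, and the corresponding elements span $T_Y$. The claim follows by linearity.

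For $k\in T_Y$, $x'\in\Lambda$ and $v\in E$ write $k(x'+v)=\sum_{i\ge0}k_i(x',v)$, with $k_i$ homogeneous of degree $i$ in $v$. Then
\begin{equation}\label{expansion}
k^v=\sum_{i\ge0}k_i(x',v)\,\tau^{i+1}\,.
\end{equation}
Put
\[
T_i=\{k_i : k\in T_Y,\ k_0=\ldots=k_{i-1}=0\}\,,\qquad T_i(v)=\{\kappa(\,\cdot\,,v):\kappa\in T_i\}\subset W[\Lambda]\,.
\]
The $T_i$ are the graded pieces of a filtration of $T_Y$, so $\dim T_Y=\sum_i\dim T_i$. Let $r_i$ be the largest dimension of $T_i(v)$, which is attained for general $v$. Fix $v$ such that $\dim T_i(v)=r_i$ for all $i$ and the pair $\Lambda\subset\Lambda_v$ is good.

By~\eqref{key} and~\eqref{expansion}, each non-zero element of $T_i(v)$ is the lowest coefficient of an element of $U|_{\Lambda_v}$ of order exactly $i+1$ in $\tau$. Since the pair is good, this forces $i+1\le a$. If the lowest coefficients run through bases of all the $T_i(v)$, the corresponding elements of $U|_{\Lambda_v}$ are linearly independent. Therefore
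\begin{equation}\label{ri}
r_i=0\quad\text{for } i\ge a\,,\qquad \sum_i r_i\le s\,.
\end{equation}

It remains to compare $\dim T_i$ with $r_i$. Choose a linear map $\pi:W[\Lambda]\to K^{r_i}$ which is injective on $T_i(v)$. For general $v'\in E$ the space $\pi(T_i(v'))$ still has dimension $r_i$, while $\dim T_i(v')\le r_i$. So $\pi$ is injective on $T_i(v')$ as well. If $\kappa\in T_i$ and $\pi(\kappa(\,\cdot\,,v'))=0$ for all $v'$, then $\kappa(\,\cdot\,,v')=0$ for general $v'$, that is $\kappa=0$. Thus $T_i$ embeds into the space of $r_i$-tuples of forms of degree $i$ on $E$, and
\[
\dim T_i\le r_i\binom{i+j}{j}\,.
\]
Summing over $i$ and using~\eqref{ri} we obtain the lemma.
\end{proof}

\section{Proof of Theorems 2 and 1(i)}\label{sec:proof}

To pass from subspaces to the whole $y$-space we use a standard argument with generalized Wronskians.

\begin{lemma}\label{lem:product}
If $H$ is homogeneous in $y$ and $j+j'=n-1$, then $\rk H\le d_j\,d_{j'}$.
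\end{lemma}

\begin{proof}
Let $T=T_{K^n}$, and consider the polynomial map $\varphi:K^{n-1}\to T$ given by $\varphi(t)=H(\,\cdot\,,(1,t))$. By homogeneity its coefficients span $T$. Since the characteristic is zero, the values $\partial^\alpha\varphi(0)$ span $T$, and so the derivatives $\partial^\alpha\varphi$ span $T\otimes K(t)$ over $K(t)$.

Order the multi-indices $\alpha\in\Z_{\ge0}^{n-1}$ by total degree and then lexicographically. Call $\alpha$ \emph{standard} if $\partial^\alpha\varphi$ is not a $K(t)$-linear combination of the $\partial^\beta\varphi$ with $\beta$ preceding $\alpha$. There are exactly $\rk H$ standard indices. Differentiating such a combination shows that a non-standard index stays non-standard when one of its entries is increased. Hence every standard $\alpha$ is a sum $\alpha'+\alpha''$ of two standard indices, with $\alpha'$ supported on the first $j$ coordinates and $\alpha''$ on the last $j'$.

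Choose $t^0\in K^{n-1}$ such that the vectors $\partial^\alpha\varphi(t^0)$ with $\alpha$ standard are linearly independent over $K$. Those with $\alpha$ supported on the first $j$ coordinates lie in $T_Y$, where $Y$ is spanned by $(1,t^0)$ and the directions of $t_1,\ldots,t_j$. So there are at most $d_j$ choices for $\alpha'$. In the same way there are at most $d_{j'}$ choices for $\alpha''$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
We may assume that $H\ne0$. Put $k=\lfloor(n-1)/2\rfloor\ge1$ and apply Lemma~\ref{lem:main} with $j=k$. Here $m\ge k$, so $\binom{a-1+k}{k}\le\binom{a+m}{m}\le s$ and $d_k\le s^2$. If $n$ is odd, Lemma~\ref{lem:product} gives $\rk H\le d_k^2\le s^4$.

If $n$ is even, we apply Lemma~\ref{lem:main} a second time, with $j=k+1$ and $m=k$. Now $a+1\le\binom{a+k}{k}\le s$, and therefore
\[
d_{k+1}\le s\binom{a+k}{k+1}=s\cdot\frac{a}{k+1}\binom{a+k}{k}\le s^3\,.
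\]
Lemma~\ref{lem:product} gives $\rk H\le d_k\,d_{k+1}\le s^5$.
\end{proof}

We will use the following reduction for both parts of Theorem~\ref{thm:sparse}. Expand $h=\sum_\mu\mu\,h_\mu$ in the monomials $\mu$ in those variables which do not occur in $g$. Then $\|h\|=\sum\|h_\mu\|$ and $\|f\|=\sum\|gh_\mu\|$. For $C\ge1$, the inequalities $\|h_\mu\|\le\|gh_\mu\|^C$ thus imply $\|h\|\le\|f\|^C$. So we may assume that every variable occurs in $g$.

\begin{proof}[Proof of Theorem~\ref{thm:sparse}(i)]
Homogenizing with one extra variable does not change the numbers of terms, and the reduction above preserves homogeneity. After rescaling the variables we may therefore assume that $f,h\in K[z_1,\ldots,z_n]$ are homogeneous and $g=z_1+\ldots+z_n$, where $n=\|g\|\ge3$. Put
\[
H(x,y)=h(x_1y_1,\ldots,x_ny_n)\,,\qquad\text{so that}\qquad \langle x,y\rangle H=f(x_1y_1,\ldots,x_ny_n)\,.
\]
The rank of a polynomial $\sum c_wx^wy^w$ is the number of non-zero $c_w$. Hence $\rk H=\|h\|$ and $\rk\,\langle x,y\rangle H=s$, and we conclude by Theorem~\ref{thm:rank} with $W=K$.
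\end{proof}

\section{The case of a quadratic divisor}\label{sec:quadric}

We now prove Theorem~\ref{thm:sparse}(ii), assuming as we may that the variables are $z_1,\ldots,z_n$. Put $j=\lfloor(\rho-3)/4\rfloor\ge1$. For $J\subset\{1,\ldots,n\}$ let $\pi_J$ be the projection of exponent vectors to the coordinates in $J$, and write $z_J$ for the variables with indices in $J$.

\begin{lemma}\label{lem:proj}
If $\#J\le j$, then $\pi_J(\supp h)$ has at most $s^{11}$ elements.
\end{lemma}

\begin{proof}
We first find directions along which $g$ is linear. Choose disjoint sets $I,I'$ of size $\rho$ for which the block in the definition of the cut rank is invertible. Let $y$ denote the variables with indices in $I'\setminus J$, and let $x$ denote all the others. In particular $x$ includes $z_I$ and $z_J$. Write
\[
g=g'(x)+B(x,y)+g''(y)
\]
with $B$ bilinear. The $y$-space has dimension at least $\rho-j$, and the map $v\mapsto B(\,\cdot\,,v)$ is injective on it.

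Fix a general point $y^0$. Then $g_0(x)=g(x,y^0)$ is not constant, and every monomial in $x$ occurring in $h$ occurs in $h(x,y^0)$. Choose a vector $p$ in the $x$-space at which the leading form of $g_0$ does not vanish. Consider the vectors $v$ such that $B(p,v)=0$ and $B(x,v)$ does not involve $z_J$. They form a space of dimension at least $\rho-2j-1\ge2j+2$. As $K$ is algebraically closed, the quadratic part of $g''$ vanishes on a subspace of it of dimension $e=j+1$. If $v_1,\ldots,v_e$ is a basis of this subspace, then
\[
g(x,\,y^0+t_1v_1+\ldots+t_ev_e)=g_0(x)+t_1\ell_1(x)+\ldots+t_e\ell_e(x)\,.
\]
Here $\ell_i$ is $B(x,v_i)$ plus a constant. So the $\ell_i$ have independent linear parts, do not involve $z_J$, and are constant in the direction $p$.

Complete $\ell_1,\ldots,\ell_e$ to a system of affine coordinates $\ell_1,\ldots,\ell_e,u_0,\ldots,u_r$ on the $x$-space, in which all coordinates except $u_0$ are constant in the direction $p$. As a polynomial in $u_0$, the function $g_0$ has degree $\delta=\deg g_0\ge1$ and a non-zero constant leading coefficient. Hence $g_0,\ell_1,\ldots,\ell_e$ are algebraically independent, and
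\begin{equation}\label{free}
K[x]=W\otimes K[g_0,\ell_1,\ldots,\ell_e]\,,
\end{equation}
where $W$ is spanned by the monomials in $u_0,\ldots,u_r$ of degree less than $\delta$ in $u_0$. Now expand
\[
h\Bigl(x,\,y^0+\sum t_iv_i\Bigr)=\sum_\alpha H_\alpha(x)\,t^\alpha\,,\qquad
f\Bigl(x,\,y^0+\sum t_iv_i\Bigr)=\sum_\alpha P_\alpha(x)\,t^\alpha\,.
\]
The $P_\alpha$ are linear combinations of the monomials in $x$ occurring in $f$, so they span a space of dimension at most $s$. After homogenizing in $t$ with a new variable $t_0$, the second polynomial is the product of the first with $t_0g_0+t_1\ell_1+\ldots+t_e\ell_e$. By~\eqref{free} we can apply Theorem~\ref{thm:rank} to these $e+1\ge3$ pairs of variables. It shows that the $H_\alpha$ span a space of dimension at most $s^5$.

Let $\Delta\ge1$ be the least integer with $\binom{\Delta+j}{j}>s^5$. This binomial coefficient counts the $\alpha\in\Z_{\ge0}^e$ with $|\alpha|=\Delta$, so there is a non-trivial relation
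\begin{equation}\label{relation}
\sum_{|\alpha|=\Delta}c_\alpha H_\alpha=0\,,\qquad c_\alpha\in K\,.
\end{equation}
In $K(x)[[t]]$ we have
\[
\frac1{g_0+\sum t_i\ell_i}=\sum_\beta m_\beta\,\frac{\ell^\beta\,t^\beta}{g_0^{|\beta|+1}}\,,\qquad
m_\beta=(-1)^{|\beta|}\frac{|\beta|!}{\beta_1!\cdots\beta_e!}\ne0\,.
\]
Since $P_0=g_0H_0$, it follows that for $|\alpha|=\Delta$
\[
g_0^\Delta H_\alpha=m_\alpha\,\ell^\alpha H_0+\sum_{\substack{\beta+\gamma=\alpha\\ \gamma\ne0}}m_\beta\,\ell^\beta\,g_0^{|\gamma|-1}P_\gamma\,.
\]
Substituting this into~\eqref{relation} and putting $R=\sum c_\alpha m_\alpha\ell^\alpha$, we get
\begin{equation}\label{multiplier}
R\,H_0=-\sum_{|\alpha|=\Delta}c_\alpha\sum_{\substack{\beta+\gamma=\alpha\\ \gamma\ne0}}m_\beta\,\ell^\beta\,g_0^{|\gamma|-1}P_\gamma\,.
\end{equation}
The polynomial $R$ is non-zero and does not involve $z_J$. Together with the choice of $y^0$ this gives
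\[
\pi_J(\supp RH_0)=\pi_J(\supp H_0)=\pi_J(\supp h)\,.
\]
On the right of~\eqref{multiplier}, every exponent of $z_J$ is the sum of an element of $\pi_J(\supp f)$ and a non-negative vector of total degree at most $2\Delta-2$. Such a vector is a sum of two non-negative vectors of degree at most $\Delta-1$. By the minimality of $\Delta$,
\[
\#\,\pi_J(\supp h)\le s\binom{\Delta-1+j}{j}^2\le s^{11}\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}(ii)]
Cover $\{1,\ldots,n\}$ by $\lceil n/j\rceil$ sets of size at most $j$. An exponent vector is determined by its projections to these sets, so $\|h\|\le s^{11\lceil n/j\rceil}$ by Lemma~\ref{lem:proj}. For $\rho\ge7$ we have $j\ge\rho/10$, and also $n\ge2\rho$. Hence
\[
11\lceil n/j\rceil\le 11\,(10n/\rho+1)\le120\,n/\rho\,.\qedhere
\]
\end{proof}

\section{Application to divisors of higher degree}\label{sec:appl}

Theorem~\ref{thm:sparse}(i) holds over any field of characteristic zero and does not involve the degree. It therefore extends to divisors which become linear after a monomial change of variables, or after some of the variables are moved into the ground field.

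\begin{corollary}
Let $f=gh\ne0$, $s=\|f\|$ and $D=\deg f$.
\begin{itemize}
\item[(i)] If $\supp(g)$ is an affinely independent set of at least three points, then $\|h\|\le s^5$.
\item[(ii)] If the variables can be split into $r$ groups so that $g$ has total degree at most $1$ in each group, then $\|h\|\le\max(s^5,sD)^r$.
\end{itemize}
\end{corollary}

\begin{proof}
(i) Let $a_0,\ldots,a_k$ be the exponents of $g$. The Laurent monomials $u_i=z^{a_i-a_0}$, $1\le i\le k$, are algebraically independent, and $g=z^{a_0}(c_0+c_1u_1+\ldots+c_ku_k)$. Split $h=\sum h_\gamma$ according to the cosets $\gamma$ of the lattice generated by the $a_i-a_0$. Each $h_\gamma$ is a Laurent monomial times a polynomial in $u$, so $\|h_\gamma\|\le\|gh_\gamma\|^5$ by Theorem~\ref{thm:sparse}(i). The products $gh_\gamma$ have disjoint supports, and we sum over $\gamma$.

(ii) Let $J$ be one of the groups. View $f,g,h$ as polynomials in $z_J$ over the field of rational functions in the other variables. By~\eqref{all_linear}, the set $\pi_J(\supp h)$ has at most $\max(s^5,sD)$ elements. Multiply these bounds over the $r$ groups.
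\end{proof}

Part (i) covers the diagonal polynomials $c_1z_1^{e_1}+\ldots+c_nz_n^{e_n}$ with $n\ge3$ terms and arbitrary positive exponents. Part (ii) covers all bilinear forms, and more generally all set-multilinear forms of bounded degree.

There is also an algorithmic consequence. Long division with respect to a monomial order produces one term of the quotient at each step. For $g$ as in part (i), one can therefore stop after $s^5$ steps, having either found $f/g$ or shown that $g$ does not divide $f$. The number of operations on coefficients and exponents is polynomial in $s$ and $N$, and is independent of the degree.

\section{An example}\label{sec:example}

The following is the case of two blocks in the construction of~\cite{BHS26}. Take
\[
f=(z_1+z_2)^D-(z_3+z_4)^D\,,\qquad g=z_1+z_2-z_3-z_4\,.
\]
The quotient
\[
h=\sum_{i=0}^{D-1}(z_1+z_2)^i(z_3+z_4)^{D-1-i}
\]
contains every monomial of degree $D-1$ with a positive integer coefficient. Hence
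\[
s=2D+2\,,\qquad \|h\|=\binom{D+2}{3}=\frac{s(s^2-4)}{48}\,.
\]

\begin{center}
\begin{tabular}{c|cccc}
$D$ & 2 & 5 & 10 & 100\\
\hline
$\|f\|$ & 6 & 12 & 22 & 202\\
$\|h\|$ & 4 & 35 & 220 & 171700
\end{tabular}
\end{center}

\medskip

The best possible exponent in Theorem~\ref{thm:sparse}(i) thus lies between $3$ and $5$. We do not know its value.

In characteristic $p>0$ there is no polynomial bound. For $q=p^k$ we have
\[
\frac{z_1^q+\ldots+z_n^q}{z_1+\ldots+z_n}=\prod_{i=0}^{k-1}\bigl(z_1^{p^i}+\ldots+z_n^{p^i}\bigr)^{p-1}\,.
\]
By uniqueness of expansions in base $p$, the right-hand side has $\binom{n+p-2}{p-1}^k\ge n^k$ terms. Taking $n=q$, we get $s=D=n$ and a quotient with at least $s^{\log_ps}$ terms. Our proof breaks down at Lemma~\ref{lem:mult}, since the span of $x_0^q,\ldots,x_m^q$ contains the $q$th power of every linear form.

\end{document}
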